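\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SI}{\overline{SI}}
\newcommand{\SN}{\overline{SN}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ov}{\overline}

\begin{document}

\title{Normal closures in linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the normal structure of linear groups which need not be finitely generated. A group is \emph{linear} if it embeds in $\GL_n(K)$ for some $n$ and some commutative field $K$. We recall two of the Kurosh--Chernikov classes of generalized soluble groups. A group $G$ is
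\begin{enumerate}
\item an \emph{$\SI$-group} if all its chief factors are abelian; and
\item an \emph{$\SN$-group} if every series of $G$, of any order type, has a refinement with abelian factors.
\end{enumerate}
In particular, no subnormal subgroup of an $\SN$-group has a non-abelian simple quotient.

For finite groups both conditions are equivalent to solubility. Infinite linear $\SI$-groups, on the other hand, may contain non-abelian free subgroups, as the congruence subgroups studied by Merzlyakov and Hall show (see \cite[Chapter 8]{Robinson}). J.~S.~Wilson asked whether every linear $\SI$-group is an $\SN$-group. The question entered the Kourovka Notebook in 1980 \cite[Problem 7.41]{Kourovka}, and we know of no earlier solution. We show that the answer is negative in every characteristic, already in degree $2$. In the first two theorems $\F$ is any algebraically closed field of infinite transcendence degree over its prime field, for example $\mathbb C$.

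\begin{theorem}\label{Wilson}
There is a countable torsion-free subgroup $G$ of $\SL_2(\F)$ such that every chief factor of $G$ is abelian and some normal subgroup of $G$ maps onto the simple group $\SL_3(\QQ)$. Thus $G$ is a linear $\SI$-group which is not an $\SN$-group.
\end{theorem}

The reason is that every countable group has a linear cover with no additional non-abelian chief factors.

\begin{theorem}\label{Cover}
Let $Q$ be a countable group. Then there are a countable torsion-free subgroup $G$ of $\SL_2(\F)$ and a normal subgroup $N$ of $G$ such that $G/N\cong Q$ and every chief factor of $G$ below $N$ is abelian.
\end{theorem}

The same method can make the kernel simple, and this leads to an embedding theorem. Call a matrix group \emph{scalar-free} if its only scalar matrix is the identity. Recall that $H$ is \emph{malnormal} in $G$ if $H\cap H^g=1$ for all $g\in G\setminus H$.

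\begin{theorem}\label{Embed}
Let $k$ be a field, $n\ge2$, $H$ a scalar-free subgroup of $\SL_n(k)$ and $N$ a normal subgroup of $H$. Then there are an extension field $K$ of $k$ and a group $G$ with $H\le G\le\SL_n(K)$ such that the following hold.
\begin{enumerate}
\item $G$ has an infinite simple normal subgroup $S$ with $G=HS$ and $H\cap S=N$. In particular, $G$ is simple if $N=H$.
\item $H$ is malnormal in $G$, and each element of $G$ which is not conjugate into $H$ has infinite cyclic centralizer.
\item Every periodic subgroup of $G$ is conjugate into $H$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
The following hold in every characteristic.
\begin{enumerate}
\item Every linear group of degree $r$ embeds in a simple linear group of degree $r+2$ with the same finite subgroups up to isomorphism. In particular, every torsion-free linear group embeds in a torsion-free simple linear group.
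\item Every finite group $H$ is a malnormal subgroup of an infinite simple linear group whose maximal finite subgroups are the conjugates of $H$.
\item Every group is the quotient of a torsion-free linear group of degree $2$ by a simple normal subgroup.
\end{enumerate}
\end{corollary}

For abstract groups, controlled embeddings into simple groups are classical \cite{Hall,Schupp}. For linear groups, even the existence of a non-abelian simple group without involutions was posed as a problem by Poizat \cite[Problem 16.78]{Kourovka}; see \cite{BB} for its relevance to groups of finite Morley rank. A recent preprint of Nnuga Mongo \cite{Mongo} puts forward a torsion-free example, the norm one group of a rational division algebra of degree $15$. The point of Theorem~\ref{Embed} is that $H$ is arbitrary. For instance, by Corollary~\ref{Cor}(ii) an infinite simple linear group can have an involution with centralizer of order $2$, and any finite group of even order can be strongly embedded in such a group. So the theorems of Brauer and Fowler \cite{BF} and of Bender \cite{Bender} do not extend to linear groups. All our constructions use transcendental extensions, and we make no claim about linear groups over number fields.

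The three theorems rest on one construction. Given a scalar-free group $H$ and elements $g\ne1$ and $h$ of $H$, we find an explicitly presented overgroup, linear of the same degree, in which $h$ lies in the normal closure of $g$. Section~\ref{prel} contains elementary lemmas. In Section~\ref{generic} we adjoin generic matrices to $H$ and show that the extreme eigenspaces of the new elements are in general position. Section~\ref{glue} is the heart of the paper. There we glue two such groups along two pairs of elements with matching eigenvalues and prove that the result is linear (Proposition~\ref{linear}). The use of indeterminates to represent free products goes back to Nisnevich \cite{Nisnevich}, and conjugation by a transcendental diagonal matrix to represent an amalgam is due to Shalen \cite{Shalen}. For recent linearity criteria of this type see Douba and Tsouvalas \cite{DT1,DT2}. Section~\ref{chief} treats chief factors, and the proofs are completed in Section~\ref{last}.

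We write $x^y=y^{-1}xy$, $\langle x^G\rangle$ for the normal closure of $x$ in $G$, and $G^{(j)}$ for the terms of the derived series of $G$. The integer $n$ is at least $2$, and $E_{pq}$ is a matrix unit. A point of an irreducible variety over an algebraically closed field $k$, with coordinates in an extension of $k$, is \emph{generic} if it lies in no proper closed subset defined over $k$. Dominant morphisms over $k$ take generic points to generic points. Our reference for groups acting on trees is \cite{Serre}, and all such actions are without inversions.

\section{Preliminaries}\label{prel}

We first name the property in Theorem~\ref{Embed}(ii).

\begin{definition}
A group $G$ is a \emph{mild extension} of its subgroup $H$ if $H$ is malnormal in $G$ and $C_G(x)$ is infinite cyclic for every $x\in G$ which is not conjugate into $H$.
\end{definition}

In a mild extension of $H$, every element of finite order is conjugate into $H$.

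\begin{lemma}\label{chains}
\begin{enumerate}
\item If $G$ is a mild extension of $L$ and $L$ is a mild extension of $H$, then $G$ is a mild extension of $H$.
\item If each member of a chain of groups is a mild extension of all the smaller members, then the union of the chain is a mild extension of every member.
\end{enumerate}
\end{lemma}

\begin{proof}
Malnormality is transitive and passes to unions of chains. If $L$ is malnormal in $G$ and $1\ne x\in L$, then $C_G(x)=C_L(x)$. Both statements follow.
\end{proof}

\begin{lemma}\label{periodic}
If a linear group $G$ is a mild extension of $H$, then every periodic subgroup of $G$ is conjugate into $H$.
\end{lemma}

\begin{proof}
Each non-identity element of finite order lies in exactly one conjugate of $H$. Let $F\ne1$ be a finite subgroup. The non-trivial subgroups $F\cap H^g$ are malnormal in $F$ and partition $F$. An $F$-conjugacy class of these subgroups, of order $d$ say, covers $|F|-|F|/d\ge|F|/2$ non-identity elements. Hence there is just one class, and $d=|F|$. So $F$ lies in a conjugate of $H$.

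A periodic subgroup $P\ne 1$ is locally finite by Schur's theorem \cite[Chapter 4]{Wehrfritz}. Fix $1\ne x\in P$. All finite subgroups containing $x$ lie in the unique conjugate of $H$ which contains $x$, and therefore so does $P$.
\end{proof}

\begin{lemma}\label{tree}
Suppose that $G$ acts on a tree and that no non-identity element fixes two edges. Let $1\ne x\in G$. If $x$ is hyperbolic, then $C_G(x)$ is infinite cyclic. Otherwise $C_G(x)$ fixes every vertex fixed by $x$.
\end{lemma}

\begin{proof}
If $x$ is hyperbolic, $C_G(x)$ acts faithfully by translations on the axis of $x$. Otherwise the fixed subtree of $x$ is a single vertex or a single edge, and $C_G(x)$ preserves it without inversion.
\end{proof}

For $m\ge1$ and $\mathbf y=(y_1,\dots,y_{2m})$ define the word
$$u_m(z;\mathbf y)=(z^{-1})^{y_1}z^{y_2}\,(z^{-1})^{y_3}z^{y_4}\cdots(z^{-1})^{y_{2m-1}}z^{y_{2m}}.$$

\begin{lemma}\label{word}
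\begin{enumerate}
\item Let $G$ be a group, $g\in G$ and $c\in\langle g^G\rangle'$. For every sufficiently large $m$ there is $\mathbf y\in G^{2m}$ with $c=u_m(g;\mathbf y)$.
\item Let $k$ be algebraically closed, let $g\in\SL_n(k)$ be non-scalar and let $m\ge n^2$. Then $\mathbf y\mapsto u_m(g;\mathbf y)$ is a dominant morphism $\SL_n^{2m}\to\SL_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $X$ of all elements $(g^{-1})^yg^{y'}$ contains $1$ and is closed under inversion and conjugation. The values of $u_m(g;\mathbf y)$ form the product set $X^m$. So $\bigcup_m X^m$ is a normal subgroup, and $g$ is central modulo this subgroup. This gives (i).

In (ii), the closures of the sets $X^m$ form an ascending chain of irreducible closed sets, which is constant as soon as two consecutive terms agree. By dimension it is constant for $m\ge n^2$. Its last term is a non-trivial closed connected normal subgroup of $\SL_n$, and so is $\SL_n$.
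\end{proof}

\section{Free products with generic matrices}\label{generic}

In this section we assume the following.

\begin{hypothesis}\label{hypA}
The field $k$ is algebraically closed, $H$ is a scalar-free subgroup of $\SL_n(k)$, possibly trivial, and $A$ is the free product of $H$ with the free group on $x_1,\dots,x_r$.
\end{hypothesis}

Every $\alpha\in A$ has a unique reduced expression
\begin{equation}\label{reduced}
\alpha=h_0x_{i_1}^{\epsilon_1}h_1\cdots x_{i_l}^{\epsilon_l}h_l
\end{equation}
with $h_\nu\in H$ and $\epsilon_\nu=\pm1$, where $h_\nu\ne1$ whenever $i_\nu=i_{\nu+1}$ and $\epsilon_\nu=-\epsilon_{\nu+1}$. Put $\ell(\alpha)=l$.

Let $\mathcal Y_A$ be the tree with vertex set $A/H$ which has, for each $\alpha\in A$ and each $i$, a directed edge labelled $x_i$ from $\alpha H$ to $\alpha x_iH$. Then $A$ preserves labels and directions and acts freely on the edges. If $o$ is the vertex $H$, then $\ell(\alpha)$ is the distance from $o$ to $\alpha o$. An element $w$ is hyperbolic exactly when it is not conjugate into $H$, and we then write $\tau(w)$ for its translation length. Since edge stabilizers are trivial, $H$ is malnormal in $A$, and Lemma~\ref{tree} shows that $A$ is a mild extension of $H$.

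For a matrix $\alpha$ over a field with an absolute value, $\|\alpha\|$ denotes the largest absolute value of an entry.

\begin{lemma}\label{norm}
There are an algebraically closed field $\Omega_A$ of finite transcendence degree over $k$, a non-archimedean absolute value on $\Omega_A$, and an embedding of $A$ in $\SL_n(\Omega_A)$ extending the inclusion of $H$, such that
\begin{enumerate}
\item $(x_1,\dots,x_r)$ is a generic point of $\SL_n^r$ over $k$;
\item $\|\alpha\|=2^{\ell(\alpha)}$ for all $\alpha\in A$; and
\item every hyperbolic $w\in A$ has a simple eigenvalue $\lambda(w)$ of absolute value $2^{\tau(w)}$, and its other eigenvalues have smaller absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(c_1,\dots,c_r)$ be a generic point of $\SL_n^r$ over $k$, and let $k'$ be the field generated over $k$ by its coordinates. Take indeterminates $d_{ij}$ over $k'$ for $1\le i\le r$ and $1\le j<n$. Put $d_{in}=(d_{i1}\cdots d_{i,n-1})^{-1}$ and send $x_i$ to
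$$c_i\,\mathrm{diag}(d_{i1},\dots,d_{in})\,c_i^{-1}.$$
As the diagonalizable matrices are dense in $\SL_n$, (i) holds. Give $k'(d_{ij})$ the Gauss absolute value which is trivial on $k'$ and has $|d_{i1}|=2$ and $|d_{ij}|=1$ for $1<j<n$. Then $|d_{in}|=1/2$. Extend this absolute value to an algebraic closure $\Omega_A$. The matrices $d_{i1}^{-1}x_i$ and $d_{in}x_i^{-1}$ have entries in the valuation ring, and their reductions modulo its maximal ideal are $c_iE_{11}c_i^{-1}$ and $c_iE_{nn}c_i^{-1}$.

We claim that, for $h\in H$ and $p,q\in\{1,n\}$,
\begin{equation}\label{entries}
(c_i^{-1}hc_j)_{pq}\ne0\quad\text{unless } i=j,\ h=1\text{ and }p\ne q.
\end{equation}
If $i\ne j$, then $c_i^{-1}hc_j$ is generic and the claim is clear. It is also clear if $i=j$ and $h=1$. So suppose that $i=j$ and that $h$ is non-scalar. It suffices to find one basis of $k^n$ in which the $(p,q)$ entry of $h$ is non-zero. Choose $v$ such that $v$ and $hv$ are independent, and take $v$ as the $q$th basis vector. If $p\ne q$, take $hv$ as the $p$th. If $p=q$, take the other basis vectors in a hyperplane containing neither $v$ nor $hv$. This proves \eqref{entries}.

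Now let $\alpha$ be as in \eqref{reduced} with $l\ge1$. There is a scalar $\mu$ with $|\mu|=2^l$ such that $\mu^{-1}\alpha$ has entries in the valuation ring and reduces to the product obtained from \eqref{reduced} by replacing each $x_i^{\pm1}$ with the corresponding rank one matrix. The exception in \eqref{entries} does not occur in a reduced expression, so this product has rank one. This proves (ii), and shows that the representation of $A$ is faithful.

For (iii) we may conjugate $w$ so that its axis contains $o$. Then $\ell(w)=\tau(w)$ and $\ell(w^2)=2\tau(w)$. By (ii), the rank one reduction of $\mu^{-1}w$ has non-zero square. Its characteristic polynomial is therefore $X^{n-1}(X-a)$ with $a\ne0$, and (iii) follows.
\end{proof}

For hyperbolic $w$, let $e(w)$ be the rank one spectral projection of $w$ belonging to $\lambda(w)$. Then $e(\alpha w\alpha^{-1})=\alpha e(w)\alpha^{-1}$ for $\alpha\in A$. Moreover, the Jordan form of $w$ shows that $\lambda(w)^{-j}w^j\to e(w)$ as $j\to\infty$.

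\begin{lemma}\label{transverse}
If $v,w\in A$ are hyperbolic and $\langle v\rangle\cap\langle w\rangle=1$, then $e(v^{-1})e(w)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $e(v^{-1})e(w)=0$. Then $2^{-j\tau(v)-j\tau(w)}\|v^{-j}w^j\|\to0$. By Lemma~\ref{norm}(ii),
$$j\tau(v)+j\tau(w)-\ell(v^{-j}w^j)\to\infty.$$
The geodesics from $o$ to $v^jo$ and to $w^jo$ have a common initial segment of length $\frac12(\ell(v^j)+\ell(w^j)-\ell(v^{-j}w^j))$. Since $\ell(v^j)\ge j\tau(v)$ and $\ell(w^j)\ge j\tau(w)$, this length tends to infinity. Hence $v$ and $w$ have the same attracting end, and their axes share a ray leading to it. The element $v^{\tau(w)}w^{-\tau(v)}$ fixes all sufficiently distant edges of this ray, so it is trivial. This contradicts $\langle v\rangle\cap\langle w\rangle=1$.
\end{proof}

\section{Enlarging a normal closure}\label{glue}

We now come to the main construction.

\begin{hypothesis}\label{hypG}
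The field $k$ is algebraically closed, $H$ is a scalar-free subgroup of $\SL_n(k)$, $g,h\in H$ with $g\ne1$, and $m\ge n^2$.
\end{hypothesis}

Take disjoint $2m$-tuples of letters $\mathbf x$, $\mathbf x'$, $\mathbf y$ and further letters $z$ and $s$. Let $A$ be the free product of $H$ with the free group on $\mathbf x,\mathbf x'$, and let $B$ be the free group on $z,\mathbf y$. Section~\ref{generic} applies to $A$, and also to $B$ with the trivial group in the role of $H$. Define
\begin{align*}
a_1&=g\,u_m(g;\mathbf x),& b_1&=z,\\
a_2&=h\,u_m(g;\mathbf x'),& b_2&=z\,u_m(z;\mathbf y),
\end{align*}
and set
$$\Gamma=\Gamma_m(H;g,h)=\langle A,B,s\mid a_1=b_1,\ a_2=sb_2s^{-1}\rangle.$$

\begin{lemma}\label{closure}
In $\Gamma$, the element $h$ is a product of conjugates of $g$ and $g^{-1}$ by elements of $\langle\mathbf x,\mathbf x',\mathbf y,s\rangle$.
\end{lemma}

\begin{proof}
This is true of $z=a_1$, hence of $b_2$, hence of $a_2$, and hence of $h=a_2u_m(g;\mathbf x')^{-1}$.
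\end{proof}

\begin{lemma}\label{malnormal}
The elements $a_1,a_2$ are hyperbolic on $\mathcal Y_A$. If $\alpha\in A$ and $\langle a_i\rangle\cap\alpha\langle a_j\rangle\alpha^{-1}\ne1$, then $i=j$ and $\alpha\in\langle a_i\rangle$. The corresponding statements hold for $b_1,b_2$ in $B$.
\end{lemma}

\begin{proof}
As $g\ne1$, no cancellation of letters occurs in the powers of $a_1$. So $a_1$ is hyperbolic, and the labels along its axis repeat the sequence
$$x_1^{-1},x_1,x_2^{-1},x_2,\dots,x_{2m}^{-1},x_{2m}.$$
The least period is $\tau(a_1)$. Since $2m\ge3$, the cyclic order of the subscripts distinguishes the two directions of the axis. The same applies to $a_2$ with the letters $\mathbf x'$.

An element $\alpha$ as in the statement takes the axis of $a_j$ to the axis of $a_i$ and preserves labels. So $i=j$, and $\alpha$ translates the axis by a multiple of $\tau(a_i)$. As edge stabilizers are trivial, $\alpha\in\langle a_i\rangle$.

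In $B$, the axis of $b_1$ reads $z,z,\dots$ in one direction and $z^{-1},z^{-1},\dots$ in the other. The word $b_2$ is cyclically reduced, and its letters $y_i^{\pm1}$ follow the pattern displayed above. Thus the same argument applies.
\end{proof}

In particular, $\Gamma$ is the fundamental group of a graph of groups with vertex groups $A$ and $B$ and two edges with infinite cyclic groups. We regard $A$ and $B$ as subgroups of $\Gamma$, and write $\mathcal T$ for the Bass--Serre tree.

\begin{lemma}\label{mild}
$\Gamma$ is a mild extension of $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{malnormal}, the stabilizers of two distinct edges of $\mathcal T$ with a common vertex intersect trivially. So no non-identity element fixes two edges, and Lemma~\ref{tree} applies. Elements which are hyperbolic on $\mathcal T$ therefore have infinite cyclic centralizers, and a non-identity element of $A$ or $B$ has the same centralizer in $\Gamma$ as in that vertex group. Since $A$ is a mild extension of $H$ and $B$ is free, the condition on centralizers holds.

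A non-identity element of $H$ is not $A$-conjugate into $\langle a_1\rangle$ or $\langle a_2\rangle$, so it fixes only the vertex $A$ of $\mathcal T$. Hence $H\cap H^\gamma\ne1$ implies $\gamma\in A$, and then $\gamma\in H$.
\end{proof}

\begin{proposition}\label{linear}
There is an algebraically closed field $K$ of finite transcendence degree over $k$ such that the inclusion of $H$ extends to an embedding of $\Gamma$ as a scalar-free subgroup of $\SL_n(K)$.
\end{proposition}

\begin{proof}
Embed $A$ in $\SL_n(\Omega_A)$ and $B$ in $\SL_n(\Omega_B)$ as in Lemma~\ref{norm}. By Lemmas~\ref{word}(ii) and \ref{norm}(i), $(a_1,a_2)$ is a generic point of $\SL_n^2$ over $k$. So is $(b_1,b_2)$, as we see by applying Lemma~\ref{word}(ii) over the algebraic closure of the field generated by $k$ and the entries of $z$. In particular, each of these four matrices has distinct eigenvalues. Write
$$a_j=P_jD_jP_j^{-1},\qquad b_j=Q_jD_j'Q_j^{-1},$$
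where $P_j,Q_j$ have determinant $1$ and $D_j,D_j'$ are diagonal, with the eigenvalue of largest absolute value first and that of smallest absolute value last. Then $e(a_j)=P_jE_{11}P_j^{-1}$ and $e(a_j^{-1})=P_jE_{nn}P_j^{-1}$, and similarly for $b_j$.

Let $\alpha\in A$ and $\beta\in B$. We apply Lemma~\ref{transverse} to the pairs $(a_i,\alpha a_j\alpha^{-1})$ and $(b_i^{-1},\beta b_j^{-1}\beta^{-1})$. Together with Lemma~\ref{malnormal} this gives
\begin{align}
(P_i^{-1}\alpha P_j)_{n1}&\ne0\quad\text{unless } i=j\text{ and }\alpha\in\langle a_i\rangle,\label{TA}\\
(Q_i^{-1}\beta Q_j)_{1n}&\ne0\quad\text{unless } i=j\text{ and }\beta\in\langle b_i\rangle.\label{TB}
\end{align}
The absolute values play no further part.

The $2(n-1)$ non-constant coefficients of the characteristic polynomials of $a_1$ and $a_2$ are algebraically independent over $k$. Hence so are the $2(n-1)$ entries in the first $n-1$ diagonal positions of $D_1$ and $D_2$. The same holds for $D_1'$ and $D_2'$. There is therefore a $k$-isomorphism $k(D_1',D_2')\to k(D_1,D_2)$ taking $D_j'$ to $D_j$. We identify these two fields and embed $\Omega_A$ and $\Omega_B$ over them in a common field $\Omega$ of finite transcendence degree over $k$. Now $D_j'=D_j$, while \eqref{TA} and \eqref{TB} remain true.

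Let $t$ be an indeterminate, let $K$ be an algebraic closure of $\Omega(t)$, and put
$$W_j=P_j\,\mathrm{diag}(t,1,\dots,1,t^{-1})\,Q_j^{-1}\qquad(j=1,2).$$
Then $W_jb_jW_j^{-1}=a_j$. Thus there is a homomorphism $\rho:\Gamma\to\SL_n(K)$ with
$$\rho(\alpha)=\alpha,\qquad\rho(\beta)=W_1\beta W_1^{-1},\qquad\rho(s)=W_2W_1^{-1}$$
for $\alpha\in A$ and $\beta\in B$. It is injective on $A$. Setting $s_1=1$ and $s_2=s$, we have $\rho(s_i\beta s_j^{-1})=W_i\beta W_j^{-1}$.

Let $\gamma\in\Gamma\setminus A$ and write
$$\gamma=\alpha_0(s_{i_1}\beta_1s_{j_1}^{-1})\alpha_1\cdots(s_{i_l}\beta_ls_{j_l}^{-1})\alpha_l$$
with $\alpha_\nu\in A$, $\beta_\nu\in B$ and $l\ge1$ minimal. The relations $s_jb_js_j^{-1}=a_j$ and the minimality of $l$ show that $\beta_\nu\notin\langle b_{i_\nu}\rangle$ if $i_\nu=j_\nu$, and that $\alpha_\nu\notin\langle a_{j_\nu}\rangle$ if $1\le\nu<l$ and $j_\nu=i_{\nu+1}$. As Laurent polynomials in $t$, the matrices $W_j$ and $W_j^{-1}$ have leading terms $tP_jE_{11}Q_j^{-1}$ and $tQ_jE_{nn}P_j^{-1}$. So the coefficient of $t^{2l}$ in $\rho(\gamma)$ is
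$$\prod_{\nu=1}^{l}(Q_{i_\nu}^{-1}\beta_\nu Q_{j_\nu})_{1n}\prod_{\nu=1}^{l-1}(P_{j_\nu}^{-1}\alpha_\nu P_{i_{\nu+1}})_{n1}\cdot\alpha_0P_{i_1}E_{1n}P_{j_l}^{-1}\alpha_l.$$
This is non-zero by \eqref{TA} and \eqref{TB}. Hence $\rho(\gamma)\ne1$, and $\rho$ is injective.

Finally, if $\rho(\gamma)$ is scalar, then $\gamma$ centralizes $g$. By Lemma~\ref{mild} we have $\gamma\in H$, and so $\gamma=1$.
\end{proof}

\section{Abelian chief factors}\label{chief}

Let $N$ be a normal subgroup of a group $L$. We call $(h,c)$ a \emph{test pair} for $(L,N)$ if $1\ne h\in N$ and $c\in\langle h^L\rangle'$.

\begin{lemma}\label{test}
If $h\in\langle(hc)^L\rangle$ for every test pair $(h,c)$ for $(L,N)$, then every chief factor of $L$ below $N$ is abelian.
\end{lemma}

\begin{proof}
Suppose that $U/V$ is a non-abelian chief factor with $U\le N$, and pick $h\in U\setminus V$. Then $U=\langle h^L\rangle V$. As $U/V$ is perfect, $U=\langle h^L\rangle'V$. So $hc\in V$ for some $c\in\langle h^L\rangle'$. But then $h\in\langle(hc)^L\rangle\le V$, a contradiction.
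\end{proof}

We want to apply Section~\ref{glue} with $g=hc$, which requires $hc\ne1$. The next definition supplies a property which guarantees this and survives the construction.

\begin{definition}
Let $Q$ be a group. An \emph{admissible cover} of $Q$ is a triple $(k,L,\pi)$, where $k$ is a countable algebraically closed field, $L$ is a torsion-free subgroup of $\SL_2(k)$, and $\pi:L\to Q$ is an epimorphism such that some term of the derived series of $\ker\pi$ is free.
\end{definition}

Note that a torsion-free subgroup of $\SL_2(k)$ is scalar-free.

\begin{lemma}\label{step}
Let $(k,L,\pi)$ be an admissible cover of $Q$ and let $(h,c)$ be a test pair for $(L,\ker\pi)$. Then there is an admissible cover $(k^*,L^*,\pi^*)$ of $Q$ with $k\subseteq k^*$, $L\le L^*$, $\pi^*|_L=\pi$ and $h\in\langle(hc)^{L^*}\rangle$.
\end{lemma}

\begin{proof}
Put $N=\ker\pi$, $M=\langle h^L\rangle$ and $g=hc$, and choose $d$ such that $N^{(d)}$ is free. Then $\bigcap_jN^{(j)}=1$, and $N^{(j)}/N^{(j+1)}$ is torsion-free for $j\ge d$. As $h=gc^{-1}$, the group $M/\langle g^L\rangle$ is perfect. Therefore
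\begin{equation}\label{nak}
M=\langle g^L\rangle M^{(j)}\quad\text{for all }j.
\end{equation}
Since $1\ne M\le N$, it follows that $g\ne1$.

Every non-identity element of $L$ has infinite order modulo $N^{(j)}$ for all large $j$. Indeed, either it has infinite order modulo $N^{(d)}$, or one of its powers lies in $N^{(i)}\setminus N^{(i+1)}$ for some $i\ge d$. So we may choose $R=N^{(j)}$ with $j\ge d$ such that $g$ and $h$ have images of infinite order in $\ov L=L/R$. By \eqref{nak}, $\ov M$ is the normal closure of $\ov g$ in $\ov L$. Also $\ov g^{-1}\ov h=\ov c^{-1}\in\ov M'$. Hence Lemma~\ref{word}(i) provides $m\ge4$ and $\ov{\mathbf y}\in\ov L^{2m}$ such that
$$\ov h=\ov g\,u_m(\ov g;\ov{\mathbf y}).$$

Let $L^*=\Gamma_m(L;g,h)$, with the notation of Section~\ref{glue}. By Proposition~\ref{linear}, $L\le L^*\le\SL_2(k^*)$ for a countable algebraically closed extension $k^*$ of $k$. By Lemmas~\ref{closure} and \ref{mild}, $h\in\langle g^{L^*}\rangle$ and $L^*$ is torsion-free. Extend the natural map $L\to\ov L$ by sending $\mathbf x$, $\mathbf x'$ and $s$ to $1$, $z$ to $\ov g$, and $\mathbf y$ to $\ov{\mathbf y}$. Both $a_1$ and $b_1$ go to $\ov g$, and both $a_2$ and $b_2$ go to $\ov h$. So we obtain an epimorphism $\varphi:L^*\to\ov L$.

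We claim that $R^*=\ker\varphi$ is free. Since $\ov g$ and $\ov h$ have infinite order, $R^*$ acts on $\mathcal T$ with trivial edge stabilizers. It is thus a free product of a free group with conjugates of $R^*\cap A$ and $R^*\cap B$. The group $R^*\cap B$ is free because $B$ is free. The group $R^*\cap A$ is free by the Kurosh subgroup theorem, because $R^*\cap L=R$ is free. This proves the claim.

Let $\pi^*$ be the composite of $\varphi$ with the map $\ov L\to Q$ induced by $\pi$. Then $(\ker\pi^*)/R^*\cong N/R$ is soluble. Hence a term of the derived series of $\ker\pi^*$ lies in $R^*$ and is free.
\end{proof}

To deduce Theorem~\ref{Wilson} from Theorem~\ref{Cover} we need a countable $\SI$-group, not required to be linear, in which a normal subgroup has a non-abelian simple quotient. Normal subgroups of abstract $\SI$-groups were studied by Wilson \cite{Wilson}, and we claim no novelty for the existence of such a group. For completeness we construct one.

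Let $\OO$ be the ring of rational functions in $\QQ(t)$ with no pole in $\Z\cup\{\infty\}$. It is a localization of $\QQ[(2t-1)^{-1}]$, hence a principal ideal domain, and its units are the functions with no zero in $\Z\cup\{\infty\}$. Let $\m$ be the ideal of functions vanishing at $\infty$, and let $\sigma$ be the automorphism $t\mapsto t+1$. A non-zero function has only finitely many zeros, so every non-zero $\sigma$-invariant ideal of $\OO$ is a power of $\m$. For $r\ge1$ let $\Lambda_r$ be the kernel of $\SL_3(\OO)\to\SL_3(\OO/\m^r)$. The factors $\Lambda_r/\Lambda_{r+1}$ are abelian and $\bigcap_r\Lambda_r=1$. Put
$$\Lambda=\Lambda_1,\qquad Q_0=\Lambda\rtimes\langle\sigma\rangle.$$

\begin{lemma}\label{soluble}
If $V\ne1$ is a normal subgroup of $Q_0$ contained in $\Lambda$, then $\Lambda/V$ is soluble.
\end{lemma}

\begin{proof}
We use the familiar commutator calculus of transvections. A transvection has the form $1+vf$, where $v$ is a non-zero column and $f$ a non-zero row over $\QQ(t)$ with $fv=0$. It determines the flag $(\langle v\rangle,\ker f)$ of the projective plane. Rescaling $v$, we see that every flag belongs to a transvection in $\Lambda$.

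A non-identity element of $V$ is not scalar, so it fails to commute with some transvection in $\Lambda$. Their commutator is an element $w\ne1$ of $V$ which is a product of two transvections. Thus $w-1$ has rank at most $2$, and $fw=f$ for some $f\ne0$. If $w$ fixes $\ker f$ pointwise, then $w$ is a transvection. Otherwise choose $v\in\ker f$ with $wv\ne v$ and $1+vf\in\Lambda$; then $V$ contains
$$w(1+vf)w^{-1}(1+vf)^{-1}=1+(wv-v)f.$$
In either case $V$ contains a transvection.

Suppose that the transvection $1+vf$ lies in $V$, and that $f'$ is a row independent of $f$ with $f'v=0$. Choose $v'$ with $f'v'=0\ne fv'$ and $1+v'f'\in\Lambda$. The commutator of these two transvections is $1+(fv')vf'$, and it lies in $V$. So we can change the line of the flag while keeping its point. Dually, we can change the point while keeping the line. It follows that every flag belongs to a transvection in $V$.

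Hence, for $i\ne j$, the $\sigma$-invariant additive group
$$I_{ij}=\{a\in\OO\mid 1+aE_{ij}\in V\}$$
is non-zero. For distinct $i,j,l$ the same commutator formula gives $I_{ij}\m\subseteq I_{il}$. So each $I_{il}$ contains a non-zero $\sigma$-invariant ideal. We may therefore choose $r\ge1$ with $\m^r\subseteq I_{ij}$ for all $i\ne j$.

Let $w=(w_{ij})\in\Lambda_r$. Row operations with multipliers in $\m^r$ keep $w$ in $\Lambda_r$ and do not change the coset $Vw$. Let $b$ generate the ideal $w_{21}\m^r+w_{31}\m^r$. Then $w_{11}$ and $b$ have no common zero in $\Z$, while $w_{11}(\infty)=1$ and $b(\infty)=0$. The values of a rational function at the integers have at most one real accumulation point, so they do not exhaust $\QQ$. Consequently $w_{11}+\kappa b$ is a unit for some $\kappa\in\QQ$. We can thus make $w_{11}$ a unit by row operations, and then clear the rest of the first column. Repeating this with the lower right $2\times2$ block, and then clearing above the diagonal, we find a diagonal matrix in $Vw$. Therefore $\Lambda_rV/V$ is abelian. As $\Lambda/\Lambda_r$ is soluble, so is $\Lambda/V$.
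\end{proof}

\begin{lemma}\label{example}
The group $Q_0$ is a countable $\SI$-group, and its normal subgroup $\Lambda$ maps onto $\SL_3(\QQ)$.
\end{lemma}

\begin{proof}
Evaluation at $t=0$ maps $\m$ onto $\QQ$. So the image of $\Lambda$ contains all elementary matrices and equals $\SL_3(\QQ)$.

As $Q_0/\Lambda$ is cyclic, it suffices to consider a chief factor $U/V$ with $U\le\Lambda$. If $V\ne1$, then $U/V$ is soluble by Lemma~\ref{soluble}. If $V=1$, then $U\cap\Lambda_r=1$ for some $r$, and again $U/V$ is soluble. A soluble chief factor is abelian.
\end{proof}

\section{Proofs of the main results}\label{last}

\begin{proof}[Proof of Theorem~\ref{Cover}]
By Lemma~\ref{norm} with $H=1$, there is a countable algebraically closed field $k_0$, of the same characteristic as $\F$, such that $\SL_2(k_0)$ contains a free group of rank $2$. It then contains a free group $L_0$ of countably infinite rank. Any epimorphism $\pi_0:L_0\to Q$ gives an admissible cover.

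Starting from this cover, we use Lemma~\ref{step} to construct an ascending sequence of admissible covers $(k_i,L_i,\pi_i)$. Each cover has countably many test pairs, and these remain test pairs for all later covers. By a diagonal enumeration we can therefore arrange that every test pair arising at any stage is treated at some later step.

Let $G=\bigcup_iL_i$ and $N=\bigcup_i\ker\pi_i$. Then $G$ is countable and torsion-free, and $G/N\cong Q$. The countable field $\bigcup_ik_i$ embeds in $\F$, so $G$ embeds in $\SL_2(\F)$. A test pair $(h,c)$ for $(G,N)$ is already a test pair at some finite stage, whence $h\in\langle(hc)^G\rangle$. Now apply Lemma~\ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Wilson}]
Apply Theorem~\ref{Cover} to $Q_0$. A chief factor $U/V$ of $G$ is $G$-isomorphic either to $(U\cap N)/(V\cap N)$ or to $UN/VN$. It is abelian by Theorem~\ref{Cover} in the first case and by Lemma~\ref{example} in the second. The preimage $G_1$ of $\Lambda$ is normal in $G$ and has a normal subgroup $G_2$ with $G_1/G_2\cong\SL_3(\QQ)$. This group is non-abelian and simple, so the series $1\unlhd G_2\unlhd G_1\unlhd G$ has no refinement with abelian factors.
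\end{proof}

\begin{proof}[Proof of Theorem~\ref{Embed}]
Consider triples $(K,L,\varphi)$ in which $K$ is an algebraically closed extension of $k$, $L\le\SL_n(K)$ is a scalar-free mild extension of $H$, and $\varphi:L\to H/N$ extends the natural map on $H$. Lemma~\ref{norm} gives such a triple with $L=H*\langle x\rangle$ and $\varphi(x)=1$. Its kernel is infinite.

Given a triple and non-identity elements $g,h\in\ker\varphi$, form $\Gamma_{n^2}(L;g,h)$. Extend $\varphi$ by sending all the new letters to $1$. This respects the relations, as $a_1,a_2,b_1,b_2$ all map to $1$. By Proposition~\ref{linear} and Lemmas~\ref{chains} and \ref{mild}, we obtain a larger triple whose group is a mild extension of $L$. By Lemma~\ref{closure}, $h$ lies in the normal closure of $g$ within the new kernel.

Well-order the pairs of non-identity elements of $\ker\varphi$ and treat them in turn, taking unions at limit ordinals as Lemma~\ref{chains} allows. Repeat the whole procedure with the resulting triple, and continue in this way countably many times. Let $(K,G,\varphi)$ be the union and put $S=\ker\varphi$. Then $S$ is infinite, $G=HS$ and $H\cap S=N$. Any two non-identity elements $g,h$ of $S$ were treated at some stage, so $h\in\langle g^S\rangle$. Thus $S$ is simple and (i) holds. Part (ii) follows from Lemma~\ref{chains}, and (iii) from Lemma~\ref{periodic}.
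\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The map $h\mapsto\mathrm{diag}(h,(\det h)^{-1},1)$ embeds $\GL_r(k)$ as a scalar-free subgroup of $\SL_{r+2}(k)$. So (i) follows from Theorem~\ref{Embed} with $N=H$. The same is true of (ii), since a finite group is linear over every field.

For (iii), write the given group as $H/N$ with $H$ free. Over a large enough field of the prescribed characteristic, send a basis of $H$ to independent generic elements of $\SL_2$. Lemma~\ref{norm}, applied to finite subsets of the basis, shows that this is an embedding. Theorem~\ref{Embed} now yields a torsion-free linear group $G$ of degree $2$ and a simple normal subgroup $S$ with $G/S\cong H/N$.
\end{proof}

\end{document}
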